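\documentclass[prl,reprint,aps,amsmath,amssymb,twocolumn]{revtex4-1}
\newcommand{\Ft}{\tilde F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}

\begin{document}
\title{$F$-function of the 3D Ising conformal field theory via the long-range skeleton expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $F$-function orders three-dimensional conformal field theories under the renormalization group flow. For the Ising theory, the fuzzy sphere gives $F_{\rm Ising}=0.0612(5)$, while the $4-\epsilon$ expansion, known through $\epsilon^5$, suggests $0.0623$. We compute the sphere free energy of the long-range $O(N)$ model through sixth order around its mean-field end, in any dimension, by matching a normal form of the skeleton expansion to conformal integrals. The result reproduces the five-loop exponent $\eta$. It extends the $4-\epsilon$ expansion of $F$ to order $\epsilon^6$ for all $N$ and to order $\epsilon^7$ for the Ising theory. Resummed directly in three dimensions with bootstrap data at the short-range end, it yields $F_{\rm Ising}=0.06229(2)$, with an estimated uncertainty 25 times smaller than that of the fuzzy sphere value.
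\end{abstract}

\maketitle

The irreversibility of the renormalization group (RG) is expressed by quantities that decrease from the UV to the IR. In 2D this quantity is the central charge~\cite{Zam}. In 3D it is $F$, the universal part of the free energy on the three-sphere~\cite{JKPS,KPS}. It also appears in the entanglement entropy of a disk~\cite{CHM}, which underlies the proof of the $F$-theorem~\cite{CH}. The two cases are connected by~\cite{GK}
\begin{equation}
\Ft=\sin(\pi d/2)\,\log Z_{S^d},
\end{equation}
which equals $\pi c/6$ at $d=2$ and $F$ at $d=3$.

The leading scaling dimensions of the 3D Ising conformal field theory (CFT) are known to about seven digits~\cite{Boot}, but its $F$-function is known to about two. Hu, Zhu and He obtained $F_{\rm Ising}=0.0612(5)$ from entanglement on the fuzzy sphere~\cite{HZH}. Fei, Giombi, Klebanov and Tarnopolsky computed $\Ft$ in $d=4-\epsilon$ through $\epsilon^5$ and estimated $F_{\rm Ising}\approx0.0623$~\cite{FGKT}. A free scalar has $F_{\rm free}=0.063807$, so the two results for the effect of the interaction, $0.0026$ and $0.0015$, differ substantially. To our knowledge neither has been superseded. Pannell and Stergiou identified $\Ft$ with the potential of the gradient RG flow (see also Ref.~\cite{Ree}), but their expression for the $\epsilon^6$ term contains four undetermined constants~\cite{PS}.

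Another route to the Ising CFT runs along the line of long-range fixed points. Giombi \emph{et al.} used it to estimate $F$~\cite{GHKKS}. The free energy on this line has been computed at low orders~\cite{GHKKS,FT,BZ} and at order $1/N$~\cite{FTN}, and Fraser-Taliente showed that it is stationary at the local CFT~\cite{FT}. In this paper we compute it through sixth order, without subtracting the subdivergences of individual diagrams. We then obtain two new orders of the $\epsilon$ expansion, Eq.~\eqref{eq:new}, and the estimate $F_{\rm Ising}=0.06229(2)$. The series coefficients are exact results of perturbation theory. The 3D value is a resummation, and its error bar is an estimate rather than a rigorous bound.

\emph{Long-range line and skeleton expansion.---}Let $h=d/2$. Consider $N$ scalars with kinetic operator $(-\partial^2)^{h-\Delta}$ and interaction $\lambda_{ijkl}\phi_i\phi_j\phi_k\phi_l/4!$. The field has dimension $\Delta$ exactly, and the interaction has RG eigenvalue $2t$, where
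\begin{equation}
t=h-2\Delta .
\end{equation}
For $t>0$ there is a conformal $O(N)$ fixed point~\cite{PRRZ}, with free energy $\Ft(\Delta)$. We adopt the standard description of the crossover~\cite{Sak,BRRZ}: when $\Delta$ reaches the short-range value $\Delta_*=h-1+\gamma$, the theory becomes the Wilson-Fisher CFT plus a decoupled Gaussian field, which is not counted in $\Ft$. Under this assumption~\cite{FT},
\begin{equation}\label{eq:ext}
\Ft(\Delta_*)=\Ft_{\rm WF},\qquad \Ft'(\Delta_*)=0 .
\end{equation}

A Gaussian field of dimension $h-u$ contributes~\cite{GK}
\begin{align}
f(u)&=\kappa\int_0^u z^2\,C(z)\,dz,\qquad \kappa=\frac{\pi\Gamma(h)^2}{\Gamma(d+1)},\\
C(z)&=\frac{\Gamma(h+z)\Gamma(h-z)}{\Gamma(h)^2\,\Gamma(1+z)\Gamma(1-z)} .\nonumber
\end{align}
At the fixed point the full propagator is proportional to the free one. The two-particle irreducible effective action~\cite{CJT}, applied as in melonic theories~\cite{Melon}, then gives
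\begin{equation}\label{eq:split}
\Ft(\Delta)=Nf(h-\Delta)+\Phi(t).
\end{equation}
Here $\Phi$ is the fixed-point value of the sum of skeleton vacuum graphs, those that cannot be disconnected by cutting two lines (Supplementary Sec.~A). We write
\begin{equation}\label{eq:Phi}
\Phi=-\frac{N(N+2)}{(N+8)^2}\,\frac{\kappa t^3}{3}\sum_{k\ge0}b_kt^k,\qquad b_0=1 .
\end{equation}
In terms of $R(t)=\sum_k(1+k/3)\,b_kt^k$, the second condition in Eq.~\eqref{eq:ext} reads
\begin{equation}\label{eq:gap}
\frac{\gamma(1-\gamma)(h-\gamma)}{h-1+\gamma}\,C(\gamma)=\frac{2(N+2)}{(N+8)^2}\,t_*^2R(t_*),
\end{equation}
where $t_*=\epsilon/2-2\gamma$.

\emph{Free energy at sixth order.---}For a general tensor $\lambda$, the skeleton sum is a series in graph invariants whose coefficients do not depend on the field content. The free energy is a stationary value of this series, so it is unchanged by redefinitions of $\lambda$. These reduce the nineteen skeleton graphs with at most six vertices to nine, with eight independent coefficients. We fix the coefficients in auxiliary large-$N$ theories, where the free energy is given by single conformal integrals. All but two of these follow from the star-triangle identity~\cite{DPP}.

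Section~A gives the derivation and the result for all $N$. For $N=1$ we find
\begin{align}
b_1&=2D_1,\qquad b_2=\tfrac53D_1^2-\tfrac25D_2-\tfrac{16}{45}\cK,\nonumber\\
b_3&=\tfrac{17}{27}D_1^3-\tfrac13D_1D_2-\tfrac19D_3+\tfrac{59}{54}E\nonumber\\
&\quad+\tfrac{16}{27}(\cO-D_1\cK),\label{eq:b}
\end{align}
where, with $\psi$ the digamma function,
\begin{align}
D_1&=\psi(1)+\psi(h)-2\psi(h/2),\nonumber\\
D_2&=\psi'(1)-\psi'(h),\qquad E=\psi''(h/2),\nonumber\\
D_3&=\psi''(1)+\psi''(h)-2E .
\end{align}
The constants $\cK$ and $\cO$ are the cases $n=3$ and $n=4$ of
\begin{equation}\label{eq:wheel}
\frac{\Gamma(h)^n}{2}\sum_{l\ge0}m_l\int_{-\infty}^{\infty}\frac{dy}{\pi}
\left|\frac{\Gamma(\frac l2+\frac h4+iy)}{\Gamma(\frac l2+\frac{3h}4+iy)}\right|^{2n},
\end{equation}
where $m_l$ counts the spin-$l$ harmonics on $S^{d-1}$.

\emph{Benchmark against critical exponents.---}No multiloop RG data enter Eq.~\eqref{eq:b}, so known exponents test it. Solving Eq.~\eqref{eq:gap} for $\eta=2\gamma$ gives
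\begin{align}
\eta={}&\frac{\epsilon^2}{54}+\frac{109\,\epsilon^3}{5832}
+\Big(\frac{7217}{629856}-\frac{4\zeta_3}{243}\Big)\epsilon^4\label{eq:eta}\\
&+\Big(\frac{321511}{68024448}-\frac{329\zeta_3}{17496}-\frac{\zeta_4}{81}+\frac{40\zeta_5}{729}\Big)\epsilon^5+\dots\nonumber
\end{align}
This is exactly the five-loop result~\cite{Five}, and the agreement holds for every $N$ (Sec.~C). The same eight coefficients also determine the four-loop dimension of $\phi^2$ in the long-range model. In both $d=2$ and $d=3$ it agrees with Ref.~\cite{Zheng} (Sec.~B).

\emph{Two new orders in $4-\epsilon$.---}The $b_k$ are analytic at $d=4$, and $t_*=O(\epsilon)$. Equation~\eqref{eq:b} therefore fixes $\Ft_{\rm WF}$ through $\epsilon^6$. At order $\epsilon^7$ the only missing number is $b_4$ at $d=4$, and Eq.~\eqref{eq:gap} determines it from the six-loop $\eta$~\cite{Six}. We write
\begin{equation}\label{eq:eps}
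\Ft_{\rm Ising}=f(1)-\frac{\kappa\,\epsilon^3}{648}\,s(\epsilon),\qquad s=\sum_k s_k\epsilon^k .
\end{equation}
The coefficients $s_0=1$, $s_1=\frac{17}{18}$ and $s_2=\frac{6673}{9720}-\frac{8}{15}\zeta_3$ reproduce Ref.~\cite{FGKT}. The new ones are
\begin{align}
s_3={}&\frac{1262507}{3149280}-\frac{1043\zeta_3}{1620}-\frac{2\zeta_4}{5}+\frac{40\zeta_5}{27},\nonumber\\
s_4={}&\frac{7642433}{37791360}-\frac{26407\zeta_3}{43740}-\frac{1043\zeta_4}{2160}+\frac{1886\zeta_5}{1215}\nonumber\\
&+\frac{50\zeta_6}{27}+\frac{4\zeta_3^2}{9}-\frac{14\zeta_7}{3}.\label{eq:new}
\end{align}
Numerically, $s_2=0.045426$, $s_3=0.730231$ and $s_4=-1.61599$.

Following Ref.~\cite{FGKT}, we impose $c=1/2$ at $d=2$, which means $s(2)=27/2$. The $[3/2]$ and $[2/3]$ Pad\'e approximants give $s(1)=2.372$ and $2.397$, that is,
\begin{equation}\label{eq:epsest}
F_{\rm Ising}\approx0.06230\quad\text{and}\quad0.06229 .
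\end{equation}

\emph{$F$-function in three dimensions.---}We can also stay at $d=3$ and interpolate between the two ends of the long-range line, as Ref.~\cite{Zheng} did for the dimension of $\phi^2$. With $x=t/t_*$ and $u_*=h-\Delta_*$, Eqs.~\eqref{eq:ext}--\eqref{eq:Phi} give
\begin{equation}\label{eq:sum}
\Ft_{\rm Ising}=f(u_*)-\frac{\kappa t_*^3}{27}\,I,\qquad I=\int_0^1x^2R\,dx .
\end{equation}
The second term is only $2\%$ of the total. Moreover, its weight is concentrated near $x=1$, where both $R$ and its slope are known non-perturbatively.

The endpoint value follows from Eq.~\eqref{eq:gap} and the bootstrap result $\Delta_*=0.5181488$~\cite{Boot}. For the slope, we describe the line near $\Delta_*$ as the Ising CFT whose spin field is coupled with strength $g$ to a Gaussian field, both unit normalized. The beta function is $\beta=-(\Delta-\Delta_*)g+\beta_3g^3$, with $\beta_3=12.26(3)$ in 3D and $1.2684$ in 2D~\cite{BRRZ}. At leading order in conformal perturbation theory, $\partial_g\Ft=2\pi^{d+1}\beta/\Gamma(d+1)$~\cite{KPS,FGKT,FT}. Integrating to the fixed point gives $\Ft''(\Delta_*)=-\pi^{d+1}/[\Gamma(d+1)\beta_3]$. Since $\Ft''=f''+4\Phi''$,
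\begin{equation}\label{eq:slope}
\frac{\partial_xR}{R}\Big|_{x=1}=\frac{t_*}{2f'(u_*)}\Big[f''(u_*)+\frac{\pi^{d+1}}{\Gamma(d+1)\beta_3}\Big]-2 .
\end{equation}
In 3D we thus have six conditions,
\begin{align}
&R=1+2.0168\,x-0.4308\,x^2+3.582\,x^3+O(x^4),\nonumber\\
&R|_{x=1}=3.1989,\qquad \partial_xR|_{x=1}=2.32(11),\label{eq:data}
\end{align}
and $F_{\rm Ising}=0.0636127-0.0015186\,I$.

We first test the interpolation in 2D, where $R$ grows from $1$ to $18.375$ and the exact answer is $I=29/8$. The $[3/2]$ and $[2/3]$ two-point Pad\'e approximants give $I=3.607$ and $3.599$, or $c=0.501$ in both cases. In 3D the same approximants give $I=0.8753$ and $0.8735$, or $F_{\rm Ising}=0.062283$ and $0.062286$. The other approximants are listed in Sec.~D.

The uncertainty of $\beta_3$ moves $F_{\rm Ising}$ by about $5\times10^{-6}$. Assigning to $I$ the larger of the two relative errors found in 2D, $0.7\%$, adds $1\times10^{-5}$. We therefore quote
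\begin{equation}\label{eq:final}
F_{\rm Ising}=0.06229(2),\qquad \frac{F_{\rm Ising}}{F_{\rm free}}=0.9762(3).
\end{equation}
This agrees with Eq.~\eqref{eq:epsest}, which uses no bootstrap input.

\emph{Discussion.---}We have extended the $\epsilon$ expansion of the Ising $F$-function from fifth to seventh order, and two different resummations agree to $2\times10^{-5}$. They support and sharpen the estimate of Ref.~\cite{FGKT}. The fuzzy sphere value lies lower by about twice its quoted error. To reproduce its central value, the weighted mean $3I$ of $R$ would have to be $4.8$, although $R$ starts at $1$ and ends at $3.2$ with positive slope. This suggests that the difference comes from the finite-size extrapolation, whose error in Ref.~\cite{HZH} measures only the dependence on the fitting range. Equation~\eqref{eq:final} can be used to calibrate that extrapolation before it is applied to gauge theories.

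The eight skeleton coefficients are independent of the symmetry, so they also give the free energy of cubic, biconical and other multiscalar fixed points. It would be interesting to find the corresponding normal form for Yukawa theories.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}
\textbf{Supplementary materials}
\end{center}

Section~A derives the sixth-order free energy. Section~B evaluates $\cK$ and $\cO$ and checks the result at fixed dimension. Section~C contains the $\epsilon$ expansion, and Sec.~D the details of the resummation. Throughout, a line of index $z$ stands for $|x_{ij}|^{-2z}$, with chordal distance on the unit sphere. Vertices carry the measure $d^dx/\pi^h$, and $\Lambda(z)=\Gamma(h-z)/\Gamma(z)$. Power divergences are removed by analytic continuation.

\section{A. The skeleton free energy}

\subsection{1. General structure}
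Let $G_0$ and $G$ be the free and full propagators. The free energy is~\cite{CJT}
\begin{equation}
-\log Z_{S^d}=\tfrac12{\rm Tr}\log G^{-1}+\tfrac12{\rm Tr}\,(G_0^{-1}G-1)+\Gamma_2[G],
\end{equation}
where $\Gamma_2$ sums the skeleton graphs. At the fixed point $G=\mathcal ZG_0$ with $\mathcal Z$ constant. Since ${\rm Tr}\,1=0$, this constant drops out of the first two terms. In $\Gamma_2$ it only rescales the bare coupling, which does not affect the fixed-point value. This gives Eq.~\eqref{eq:split}.

At least four lines leave every nonempty proper subset of the vertices of a skeleton graph. Hence the only subdivergences are logarithmic vertex divergences, and they are removed by renormalizing $\lambda$. For generic $d$, the renormalized sum is a power series in $\lambda$ and $t$. Its quadratic term is proportional to $\Gamma(2t-h)/\Gamma(2t)=O(t)$. Its gradient is the integrated one-point function of the quartic operators, which vanishes at a conformal fixed point. After rescaling $\lambda\to t\lambda$, we conclude that $\Phi=4\kappa t^3A_*$, where $A_*$ is a stationary value of
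\begin{equation}\label{eq:A}
A(\lambda)=\sum_X\frac{a_X(t,d)}{|{\rm Aut}\,X|}\,\lambda^X,\qquad a_X=O(t^{n-3})\ \text{ if $X$ has $n\ge3$ vertices}.
\end{equation}
Here $\lambda^X$ is the contraction of couplings along the skeleton graph $X$, and the $a_X$ do not depend on the field content.

We also need that the $b_k$ have no poles at $d=4$. Differentiating the action with respect to $\Delta$ inserts the two-point function, so $\Ft'(\Delta)=-\mathcal ZNf'(h-\Delta)$ (cf. Ref.~\cite{FT}). Write the self-energy at separated points as $\Sigma_0|x|^{-2(d-\Delta)}$, in the normalization $G=|x|^{-2\Delta}$. The Dyson equation gives $1-\mathcal Z=\Sigma_0\Lambda(\Delta)\Lambda(d-\Delta)$. Using $f'(h-\Delta)=-\pi/[\Gamma(d+1)\Lambda(\Delta)\Lambda(d-\Delta)]$, we obtain
\begin{equation}
\frac{d\Phi}{d\Delta}=-\frac{\pi N\,\Sigma_0}{\Gamma(d+1)} .
\end{equation}
At separated points, skeleton self-energy graphs have only vertex subdivergences for every $d>0$. The Taylor coefficients of $\Sigma_0$ in $t$, and hence the $b_k$, are therefore analytic at $d=4$ and at $d=2$.

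\subsection{2. Normal form}
Writing $i{=}j$ for a double edge, we single out the following nine graphs. The last column is defined by $\lambda^X=N(N+2)\,J_X\,g^n$ for $\lambda_{ijkl}=g(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$.
\begin{center}
\begin{tabular}{cclcl}
\hline
$X$ & $n$ & edges & $|{\rm Aut}\,X|$ & $J_X$\\
\hline
$M$ & 2 & four parallel lines & 48 & $3$\\
$T$ & 3 & $1{=}2,\ 2{=}3,\ 3{=}1$ & 48 & $N+8$\\
$S$ & 4 & $1{=}2,\ 3{=}4,\ 13,14,23,24$ & 32 & $5N+22$\\
$B$ & 5 & $1{=}2,\ 3{=}4,\ 13,24,15,25,35,45$ & 16 & $N^2+20N+60$\\
$K$ & 5 & complete graph & 120 & $3(5N+22)$\\
$H$ & 6 & $1{=}2,\ 3{=}4$; both 5 and 6 joined to $1,2,3,4$ & 64 & $11N^2+76N+156$\\
$Q$ & 6 & $1{=}2,\ 3{=}4,\ 23,15,25,45,56,16,36,46$ & 8 & $7N^2+72N+164$\\
$P$ & 6 & $1{=}2,\ 3{=}4,\ 5{=}6$; triangles $135$ and $246$ & 96 & $N^3+10N^2+72N+160$\\
$O$ & 6 & octahedron & 48 & $2N^2+55N+186$\\
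\hline
\end{tabular}
\end{center}

Shift $\lambda$ by the tensor obtained by deleting one vertex of a graph $X$. The $M$ term of $A$ then changes by a multiple of $X$. The $T$ term changes by the sum of the three graphs in which that vertex is opened into a double edge. These sums are
\begin{gather}
T\to R_4+2S;\qquad R_4\to R_5+2S_{21},\quad S\to S_{21}+2B;\nonumber\\
R_5\to R_6+2S_{31},\qquad S_{21}\to S_{31}+2H,\ \ S_{31}+2P',\ \ S_{22}+2B_{21},\label{eq:moves}\\
B\to B_{21}+2Q,\ \ P+P'+P'',\qquad K\to3K' .\nonumber
\end{gather}
Here $R_n$ is a ring of $n$ double edges. In $S_{jk}$ and $B_{jk}$, the two double edges are lengthened to chains of $j$ and $k$ double edges. The graph $P'$ is the prism with its other type of perfect matching doubled, $P''$ is $K_{3,3}$ with a perfect matching doubled, and $K'$ is $K$ with one vertex opened.

The table and Eq.~\eqref{eq:moves} contain every skeleton graph with $n\le6$. Indeed, contracting a double edge gives a smaller skeleton graph, and the only simple 4-regular graphs with $n\le6$ are $K$ and $O$.

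The ten sums in Eq.~\eqref{eq:moves} form a triangular system for the ten graphs that are not in the table. We can therefore remove these graphs order by order in $t$. Removing a graph with $n$ vertices takes a shift of order $t^{n-3}$, which preserves the bounds in Eq.~\eqref{eq:A}. A rescaling of $\lambda$ finally sets $a_T=-a_M\equiv\alpha$. Up to $O(t^4)$, the unknowns are $\alpha$, $a_S$, $a_B$, $a_K$, $a_H$, $a_Q$, $a_P$ and $a_O$.

\subsection{3. Matching to large-$N$ theories}
Take $\lambda_{ijkl}=u(Y_{ij}Y_{kl}+Y_{ik}Y_{jl}+Y_{il}Y_{jk})$, with $Y=\sqrt{2/N'}$ times the identity on $N'\to\infty$ fields. Only rings survive, so $A=\alpha(u^3/6-u^2/4)$ and $u_*=1$. This fixed point is described by a Hubbard-Stratonovich field $\sigma$ of dimension $h+t$, which contributes $-f(t)$ to $\Ft$~\cite{GK}. Hence
\begin{equation}
\alpha=\frac{3f(t)}{\kappa t^3}=1-\tfrac35D_2t^2+O(t^4).
\end{equation}
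With the coupling $\frac12\sigma Y_{ij}\phi_i\phi_j$, the $\sigma$ propagator is minus the inverse of the bubble. It is a line of index $h+t$ with coefficient $C_\sigma=-1/[\Lambda(h-t)\Lambda(h+t)]=t^2\Gamma(h)^2C(t)$.

Now let $\mathcal G$ be a graph with $\sigma\phi\phi$ vertices and $k$ $\sigma$ lines. Counting a $\sigma$ line as two lines, we require that $\mathcal G$ has no two-line cut, and that any four-line cut containing a $\sigma$ line isolates a single vertex. Introduce a separate large sector for each $\sigma$ line and one new field for each $\phi$ line. For each vertex $v$, add an entry $y_v$ to the corresponding matrix $Y$. This is the same $y_v$ that appears in the Hubbard-Stratonovich coupling, in any scheme, because graphs treat all components of $Y$ alike. We compute the coefficient $w(\mathcal G)$ of $\prod_vy_v$ in $A$ in two ways.

\emph{From the normal form.} The $y_v$ are marginal. The one-point functions of the non-marginal operators that they source are conformal integrals without logarithmic divergences, and so vanish. Thus $A$ is stationary in the non-marginal couplings, and eliminating these produces a sum over trees with the following rules.
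\begin{enumerate}
\item[(i)] Each $\sigma$ line becomes either one quartic vertex or two vertices joined by a double edge, with weight $1$, since $u_*={\rm tr}\,Y^2/2=1$. Longer chains give graphs that we have removed.
\item[(ii)] A cut through four $\phi$ lines contributes an additional term. It equals the propagator $-1/a_M=1/\alpha$ times the weights of the two sides, each closed by a new quartic vertex.
\item[(iii)] The cut around a single $\sigma$ line contributes nothing, because that side has weight $a_M+a_T=0$.
\end{enumerate}
The same cancellation removes the terms $y_v^2$ from $A$. The scheme change $y_v\to y_v+{\rm const}\times\prod_{v'\ne v}y_{v'}$ therefore does not affect $w$.

\emph{From the conformal integral.} Let $\mathcal P(\mathcal G)$ be the integral with three vertices fixed at $0$, a unit vector and $\infty$. On the sphere, regulate the integral by the factor $(|x_{12}||x_{13}||x_{23}|)^\delta$. The other integrations are conformal, so the result is $\mathcal PI_3$, where~\cite{KPS}
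\begin{equation}
I_3=\int\!\prod_{i<j\le3}|x_{ij}|^{\delta-d}=\frac{8\Gamma(-h)}{\Gamma(d)}+O(\delta),\qquad
I_2=\int|x_{12}|^{2\delta-2d}=\frac{\Gamma(h)\Gamma(-h)}{\Gamma(d)}\,\delta+O(\delta^2).
\end{equation}
Each of the three collisions $x_i\to x_j$ requires a counterterm, which contributes $-2\mathcal PI_2/[\Gamma(h)\delta]$. The renormalized integral is thus $2\mathcal P\,\Gamma(-h)/\Gamma(d)$. Multiplying by $C_\sigma^k\sin(\pi h)/(4\kappa t^3)$ gives
\begin{equation}
w(\mathcal G)=-\frac{C_\sigma^k\,\mathcal P(\mathcal G)}{t^3\,\Gamma(h)^3}.
\end{equation}

\subsection{4. Seven conformal graphs}
A vertex with indices $z_1+z_2+z_3=d$ integrates to $\prod_i\Lambda(z_i)$ times a triangle with opposite indices $h-z_i$~\cite{DPP}. For a $\sigma\phi\phi$ vertex, the new lines have index $-t$ between the two $\phi$ neighbors, and index $\Delta+t$ from each of them to the $\sigma$ neighbor. Including $C_\sigma$, the prefactor is $-t\Gamma(h)\,r$, where
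\begin{equation}
r=\frac{\Gamma(h-t)\Lambda(\Delta)^2}{\Gamma(h)\Gamma(1+t)},\qquad
\log r=-D_1t-\tfrac12D_2t^2-\big(\tfrac16D_3+\tfrac14E\big)t^3+O(t^4).
\end{equation}
In the equations below, which hold up to $O(t^4)$, the left side is the conformal integral and the right side follows from rules (i)--(iii).

\emph{Tetrahedron.} One integration suffices. Opening zero, one or two $\sigma$ lines into double edges gives $M$, $T$ or $S$:
\begin{equation}
C(t)\,r=\alpha+a_S .
\end{equation}

\emph{$K_{3,3}$.} We integrate one side of the bipartition. Opening zero, one or two $\sigma$ lines gives $T$, $S$ or $B$:
\begin{equation}
r^3=\alpha+3a_S+3a_B .
\end{equation}

\emph{Prism} with $\phi$ triangles $123$ and $1'2'3'$. Integrating $1$ and $2'$ leaves a tetrahedron with indices $(\Delta-t,\Delta+t,h+t)$ at each vertex. The contractions are as for $K_{3,3}$, except that opening all three lines now gives $P$:
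\begin{equation}
r^3\,\frac{\Lambda(\Delta-t)}{\Lambda(\Delta)^3}=r^3(1+Et^3)=\alpha+3a_S+3a_B+a_P .
\end{equation}
The tetrahedron and the prism are the graphs that appear in the $1/N$ free energy~\cite{FTN}.

\emph{Cube with four parallel $\sigma$ lines.} Integrating one side of the bipartition leaves a tetrahedron with indices $(-2t,h+t,h+t)$. Rule (i) gives only $H$, twice, by opening two opposite $\sigma$ lines. There are two cuts of type (ii). They cross, so they cannot be used together. Each side of a cut has weight $p=\alpha+2a_S+a_B$. Thus
\begin{equation}
2r^4q=2a_H+\frac{2p^2}{\alpha},\qquad
q=\frac{\Gamma(h)\Gamma(h+2t)\Gamma(1-t)^2}{\Gamma(1-2t)\Gamma(h+t)^2}=1-D_2t^2+(D_3+2E)t^3 .
\end{equation}

\emph{Cube with the $\phi$ cycle $12\cdots8$ and $\sigma$ lines $16,25,38,47$.} Integrating the odd vertices leaves a tetrahedron with indices $(\Delta,\Delta,h+t)$. Opening no $\sigma$ line gives $S$, and opening one gives $B$. Opening $\{16,25\}$ or $\{38,47\}$ gives $P$, and the other four pairs give $Q$. There is one cut of type (ii):
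\begin{equation}
\frac{r^5}{C(t)}=a_S+4a_B+2a_P+4a_Q+\frac{p^2}{\alpha} .
\end{equation}

\emph{A graph contracting to $K$.} Take vertices $i,i'$ with $i\in\mathbb Z_5$. Join $i'$ to $i$ by a $\sigma$ line, and to $i+1$ and $i+2$ by $\phi$ lines. Integrating the primed vertices leaves $K$, with index $(h-t)/2$ on the pentagon and $(h+t)/2$ on the pentagram. The map $i\to2i$ exchanges the two, so this integral is even in $t$. Define $\cK=\Gamma(h)^2\mathcal P(K)$ with all indices equal to $h/2$. Then
\begin{equation}
\cK\,t^2r^5=a_K .
\end{equation}

\emph{A graph contracting to $O$.} At leading order each $\sigma$ line is a delta function with weight $-t\Gamma(h)$. With $\cO=\Gamma(h)^3\mathcal P(O)$, again at index $h/2$,
\begin{equation}
-\cO\,t^3=a_O .
\end{equation}

Solving these equations in turn, with $C(t)=1-D_2t^2+O(t^4)$, we obtain
\begin{align}
a_S&=-D_1t+\big(\tfrac12D_1^2-\tfrac9{10}D_2\big)t^2+\big(\tfrac32D_1D_2-\tfrac16D_1^3-\tfrac16D_3-\tfrac14E\big)t^3,\nonumber\\
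a_B&=\big(D_1^2+\tfrac35D_2\big)t^2-\tfrac43D_1^3t^3,\qquad a_K=\cK t^2(1-5D_1t),\qquad a_P=Et^3,\qquad a_O=-\cO t^3,\label{eq:coef}\\
a_H&=\big(\tfrac23D_1^3+\tfrac65D_1D_2+D_3+2E\big)t^3,\qquad a_Q=-\big(D_1^3+\tfrac65D_1D_2+\tfrac12E\big)t^3 .\nonumber
\end{align}
We did not impose the bounds in Eq.~\eqref{eq:A} on these coefficients. They require twelve lower-order terms in $a_S,a_B,a_P,a_H,a_Q$ to vanish, and all twelve do.

\subsection{5. The $O(N)$ fixed point}
With $g=2\xi/(N+8)$, the potential becomes
\begin{equation}
A=\frac{N(N+2)}{12(N+8)^2}\Big[\alpha(2\xi^3-3\xi^2)+\sum_{n=4}^6A_n\xi^n\Big],\qquad
A_n=\frac{12\cdot2^n}{(N+8)^{n-2}}\sum_{X\text{ with $n$ vertices}}\frac{a_XJ_X}{|{\rm Aut}\,X|}.
\end{equation}
Expanding around $\xi=1$, with $A_n=O(t^{n-3})$, gives the stationary value
\begin{equation}\label{eq:bN}
1+b_1t+b_2t^2+b_3t^3=\alpha-A_4-A_5-A_6+\tfrac43A_4^2+\tfrac{10}3A_4A_5-\tfrac{56}{27}A_4^3+O(t^4).
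\end{equation}
For $N=1$ we have $A_4=2a_S$, $A_5=\frac83a_B+\frac{16}{45}a_K$ and $A_6=\frac1{27}(12a_H+96a_Q+8a_P+16a_O)$. This yields Eq.~\eqref{eq:b}.

\section{B. The integrals $\cK$ and $\cO$}
Sending one vertex of $K$ or $O$ to infinity leaves a wheel with $n=3$ or $4$ spokes. With the hub at the origin, the integral is the trace of the $n$th power of the kernel $|x|^{-h/2}|x-x'|^{-h}|x'|^{-h/2}$, per unit volume of $\mathbb R\times S^{d-1}$. The eigenfunctions are $|x|^{-h+2iy}$ times spin-$l$ harmonics. A Fourier transform shows that the eigenvalues are $|\Gamma(\frac l2+\frac h4+iy)/\Gamma(\frac l2+\frac{3h}4+iy)|^2$. This proves Eq.~\eqref{eq:wheel}.

\subsection{1. Near four dimensions}
Put $e=\epsilon/2$. The three-spoke wheel is the two-loop propagator integral with five lines. When all five indices equal $1+ae$, this integral is~\cite{Kaz}
\begin{equation}
\frac{6\zeta_3+9\zeta_4e+(42+165a+165a^2)\zeta_5e^2+O(e^3)}{(1-2e)\,\Gamma(1-e)^2}.
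\end{equation}
Setting $a=-1/2$ gives
\begin{equation}
\cK=6\zeta_3+9\zeta_4e+\big(6\zeta_3+\tfrac34\zeta_5\big)e^2+O(e^3).
\end{equation}

For $\cO$ we work to first order in $e$. Let $j=l+1$ and $z=j/2-e/4+iy$. The ratio of Gamma functions in Eq.~\eqref{eq:wheel} is $z^{-1}[1+\frac e2\psi(1+z)]$. Using the symmetry $y\to-y$ and closing the contour on $\bar z=0$, the $y$ integral becomes $-\frac13\partial_z^3\{z^{-4}[1+4e\psi(1+z)]\}$, evaluated at $z=j-e/2$. Define $S_j=\sum_{i\le j}1/i$ and $Z_k=\sum_{i>j}i^{-k}$. Then $\Gamma(h)^4m_l=j^2[1-e(1+1/j+2S_j-4\gamma_E)]$, and
\begin{equation}
\cO=\sum_{j\ge1}\Big[\frac{20}{j^5}+e\Big(\frac{40S_j-20}{j^5}+\frac{50}{j^6}-\frac{40Z_2}{j^4}-\frac{16Z_3}{j^3}-\frac{4Z_4}{j^2}\Big)\Big]
=20\zeta_5+(50\zeta_6+8\zeta_3^2-20\zeta_5)\,e .
\end{equation}
We used the Euler sums $\sum S_j/j^5=\frac74\zeta_6-\frac12\zeta_3^2$, $\sum Z_2/j^4=\frac{25}{12}\zeta_6-\zeta_3^2$, $\sum Z_3/j^3=\frac12(\zeta_3^2-\zeta_6)$ and $\sum Z_4/j^2=\zeta_3^2-\frac43\zeta_6$.

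\subsection{2. Two and three dimensions}
The terms $l=0,1$ of Eq.~\eqref{eq:wheel} are elementary quadratures, and Stirling's series gives the rest. We list their contributions in that order:
\begin{align}
d=3:&\quad \cK=\tfrac12\Gamma(\tfrac32)^3(37.434+3.499+2.316)\approx15.051, &\cO&=\tfrac12\Gamma(\tfrac32)^4(196.10+4.25+0.87)\approx62.06,\nonumber\\
d=2:&\quad \cK=\tfrac12(68.900+4.502+3.226)\approx38.314, &\cO&=\tfrac12(492.88+6.54+1.55)\approx250.5 .
\end{align}

These values and Eq.~\eqref{eq:coef} can be checked together. Couple $N'\to\infty$ copies of the long-range Ising fixed point, each with coupling $\lambda=3g$, by the interaction $u$ of Sec.~A.3. The $O(1)$ part of $A$ is $\alpha u^3/6-mu^2/4$, where counting two-vertex cuts gives
\begin{equation}
m=\alpha(1-\lambda)-a_S\lambda^2-2a_B\lambda^3-\big(\tfrac34a_H+4a_Q+\tfrac12a_P\big)\lambda^4 .
\end{equation}
This is a double-trace flow, so $f(h-\Delta_{\phi^2})=f(t)\,(m/\alpha)^3$. The resulting coefficient of $(2t)^4$ in $\Delta_{\phi^2}$ is $1.228$ for $d=3$ and $5.049$ for $d=2$. The diagrammatic values are $1.22806$ and $5.04887$~\cite{Zheng}.

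\section{C. The $\epsilon$ expansion}
Near $d=4$,
\begin{gather}
D_1=\frac1{1-e}-\tfrac12\zeta_3e^2-\tfrac34\zeta_4e^3+O(e^4),\qquad D_2=\frac1{(1-e)^2}-2\zeta_3e-3\zeta_4e^2+O(e^3),\nonumber\\
D_3=2+6e+O(e^2),\qquad E=-2\zeta_3-3\zeta_4e+O(e^2).
\end{gather}
The left side of Eq.~\eqref{eq:gap} equals $f'(1-\gamma)/\kappa$. Since $\gamma=O(e^2)$, it expands as $\frac{2-e}{1-e}\gamma-(5+5e+6e^2)\gamma^2+4\gamma^3+O(e^7)$. Integrating in $\gamma$ gives
\begin{equation}\label{eq:master}
\Ft_{\rm WF}=Nf(1)-N\kappa\Big[\frac{2-e}{1-e}\,\frac{\gamma^2}{2}-\frac53(1+e)\gamma^3+\frac{N+2}{3(N+8)^2}\sum_{k=0}^4b_k\,(e-2\gamma)^{k+3}\Big]+O(e^8).
\end{equation}

\subsection{1. General $N$}
Let $v=1/(N+8)$. Equations~\eqref{eq:gap} and \eqref{eq:bN} give $\gamma=(N+2)v^2e^2(1+\gamma_1e+\gamma_2e^2+\gamma_3e^3+\dots)$, with
\begin{align}
\gamma_1&=-\tfrac12+36v-120v^2,\nonumber\\
\gamma_2&=-\tfrac54-\tfrac{35}2v+1181v^2-8496v^3+18000v^4-96\zeta_3(5v^2-18v^3),\nonumber\\
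\gamma_3&=-\tfrac{13}8-\tfrac{161}4v-\tfrac{565}2v^2+36256v^3-422928v^4+1892160v^5-3024000v^6\\
&\quad+\zeta_3(2-60v+3080v^2-63392v^3+367488v^4-622080v^5)\nonumber\\
&\quad-144\zeta_4(5v^2-18v^3)+640\zeta_5(2v^2+23v^3-126v^4).\nonumber
\end{align}
This coincides with the five-loop result of Ref.~\cite{Five}. Inserting it in Eq.~\eqref{eq:master} gives
\begin{equation}
\Ft_{\rm WF}=Nf(1)-\frac{N(N+2)}{24(N+8)^2}\,\kappa\,\epsilon^3\big(1+s_1\epsilon+s_2\epsilon^2+s_3\epsilon^3+\dots\big),
\end{equation}
where
\begin{align}
s_1&=\tfrac{27}2v-45v^2,\nonumber\\
s_2&=-\tfrac3{20}+\tfrac{51}{40}v+\tfrac{3291}{20}v^2-\tfrac{6372}5v^3+2700v^4-\tfrac{72}5\zeta_3(5v^2-18v^3),\nonumber\\
s_3&=-\tfrac3{20}-\tfrac{281}{160}v+\tfrac{3089}{80}v^2+\tfrac{18301}{10}v^3-\tfrac{51021}2v^4+118260v^5-189000v^6\\
&\quad+\zeta_3\big(\tfrac3{20}-\tfrac{49}{10}v+\tfrac{931}5v^2-\tfrac{19648}5v^3+22968v^4-38880v^5\big)\nonumber\\
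&\quad-\tfrac{54}5\zeta_4(5v^2-18v^3)+40\zeta_5(2v^2+23v^3-126v^4).\nonumber
\end{align}
With $\kappa=\frac\pi{24}[1+\frac{13}{12}\epsilon+(\frac{151}{144}-\frac{\pi^2}{24})\epsilon^2+\dots]$, the coefficients $s_1$ and $s_2$ reproduce Eq.~(1.6) of Ref.~\cite{FGKT} for all $N$. The coefficient $s_3$ is new.

\subsection{2. The Ising theory at order $\epsilon^7$}
To the orders needed, Eq.~\eqref{eq:b} reads
\begin{align}
b_1&=2+2e+(2-\zeta_3)e^2+\big(2-\tfrac32\zeta_4\big)e^3,\nonumber\\
b_2&=\tfrac{19}{15}-\tfrac{32}{15}\zeta_3+\big(\tfrac{38}{15}+\tfrac45\zeta_3-\tfrac{16}5\zeta_4\big)e+\big(\tfrac{19}5-\tfrac{19}5\zeta_3+\tfrac65\zeta_4-\tfrac4{15}\zeta_5\big)e^2,\\
b_3&=\tfrac2{27}-\tfrac{155}{27}\zeta_3+\tfrac{320}{27}\zeta_5+\big(\tfrac29-\tfrac{26}9\zeta_3-\tfrac{155}{18}\zeta_4-\tfrac{320}{27}\zeta_5+\tfrac{800}{27}\zeta_6+\tfrac{128}{27}\zeta_3^2\big)e .\nonumber
\end{align}
The coefficient of $\epsilon^6$ in $\eta$ is~\cite{Six}
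\begin{equation}
\frac{3421613}{2448880128}-\frac{90731\zeta_3}{5668704}-\frac{329\zeta_4}{23328}+\frac{4577\zeta_5}{78732}+\frac{50\zeta_6}{729}+\frac{38\zeta_3^2}{2187}-\frac{49\zeta_7}{243}\approx-0.081273 .
\end{equation}
At order $e^6$, Eq.~\eqref{eq:gap} then gives
\begin{equation}
b_4\big|_{d=4}=-7\zeta_3+\tfrac{380}9\zeta_5+\tfrac{64}{27}\zeta_3^2-\tfrac{224}3\zeta_7 .
\end{equation}
Substituting these values in Eq.~\eqref{eq:master} yields Eq.~\eqref{eq:new}.

\section{D. Resummation and convergence}
In $d=3$ we have $\kappa=\pi^2/24$ and $f'(u)=\frac\pi6u(\frac14-u^2)\tan\pi u$. The bootstrap value of $\Delta_*$ gives $t_*=0.463702$, $f(u_*)=0.0636127$, $f'(u_*)=0.0209523$ and $f''(u_*)=-1.07801$. Equation~\eqref{eq:b} gives $b_1=3.26199$, $b_2=-1.2020$ and $b_3=17.96$. These lead to Eq.~\eqref{eq:data}, with central slope $2.317$.

In $d=2$ we have $\kappa=\pi/2$, $f(u)=\pi u^3/6$, $u_*=7/8$ and $t_*=3/4$, so that $c=\frac{343}{512}-\frac3{64}I$. The six conditions are
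\begin{equation}
R=1+5.5452\,x-0.7600\,x^2+65.23\,x^3+O(x^4),\qquad R|_{x=1}=18.375,\qquad \partial_xR|_{x=1}=49.03 .
\end{equation}

Six conditions determine a rational function of type $[m/n]$ with $m+n=5$. The resulting values of $I$ are:
\begin{center}
\begin{tabular}{cccccc}
\hline
 & $[4/1]$ & $[3/2]$ & $[2/3]$ & $[1/4]$ & exact\\
\hline
$d=3$ & \ $0.8739$\ & \ $0.8753$\ & \ $0.8735$\ & \ $0.8775$\ & \\
$d=2$ & pole in $[0,1]$ & $3.607$ & $3.599$ & $\approx4.3$ & $3.625$\\
\hline
\end{tabular}
\end{center}
In 2D only the two near-diagonal approximants are accurate, and these are the ones used in the main text. In 3D the function $R$ is close to linear, and all four give $F_{\rm Ising}$ between $0.062280$ and $0.062286$. Varying $\beta_3$ within its error changes $I$ by about $0.003$.

If the slope condition is dropped, the $[3/1]$, $[2/2]$ and $[1/3]$ approximants give $F_{\rm Ising}=0.06229$, $0.06229$ and $0.06224$. Through Eq.~\eqref{eq:slope} they predict $\beta_3=12.22$, $12.21$ and $12.6$, respectively. The first two are close to the independently computed value $12.26(3)$~\cite{BRRZ}, which excludes the third.

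\end{document}
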